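# On the cohomology ring and the lower central series of ball quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tower of congruence covers of a compact arithmetic $n$-ball quotient of simplest type. We determine all relations of degree at most $n/2$ among its holomorphic $1$-forms of a given CM type. They are generated by Riemann theta relations, and the ring is Koszul in these degrees. We obtain that the corresponding part of the lower central series of the fundamental group is given by Steinberg modules. For every $n\ge 2$ and every $k$, we find covers whose $k$-th lower central quotient has rank $\gg \mathrm{vol}^{k(n+1)/(n^2+2n)}$.

## 1. Introduction

By the work of Kazhdan [Ka] and Shimura [Sh], an arithmetic ball quotient of simplest type has congruence covers with many holomorphic $1$-forms, given by theta series. Clozel [Cl] and Venkataramana [Ve] showed that suitable translates of these forms have non-zero products. Bergeron, Millson and Mœglin [BMM] showed that theta series give all the cohomology of low degree.

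Less is known about the *relations* among such products, which control the nilpotent quotients of the fundamental group. Džambić and Roulleau [DR] treated one example, the Stover surface. Starting from a computer calculation of the second lower central quotient, they found that $\wedge^2H^{1,0}\to H^{2,0}$ has a $7$-dimensional kernel.

Our aim is to describe such relations, and the higher lower central quotients, for whole towers.

Let $E$ be a CM field whose totally real subfield $F$ is not $\mathbb Q$, and fix an embedding $\tau:E\to\mathbb C$. Let $V$ be a hermitian space over $E$ of dimension $m=n+1\geq 3$, of signature $(n,1)$ at $\tau$ and positive definite at the other real places. Put $G=SU(V)$. For a torsion-free congruence subgroup $\Gamma\subset G(F)$, put $X_\Gamma=\Gamma\backslash\mathbb B_n$, and let
$$\Omega^k=\varinjlim_\Gamma H^0(X_\Gamma,\Omega^k_{X_\Gamma}).$$

Fix a CM type $\Phi$ containing $\tau$. A *$\Phi$-space* is a skew-hermitian space $W$ over $E$ such that $-i\sigma(\langle w,w\rangle)>0$ for all $w\neq0$ and $\sigma\in\Phi$. We write $U_W=U(W)(F)$. A *frame* of $W$ is an ordered orthogonal decomposition into lines.

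To a $\Phi$-space $W$ of dimension $k$ we attach in Section 3 a $U_W$-module $M_W$. It is the finite adelic Weil representation of $V\otimes W$, twisted by a character. Theta series give a map
$$\theta:A^k:=\bigoplus_{\dim W=k}(M_W)_{U_W}\longrightarrow\Omega^k .$$
The sum is over isometry classes, and the subscript denotes coinvariants.

Put $H_\Phi=\theta(A^1)$. It is known that $\Omega^1=\bigoplus_\Phi H_\Phi$, which reflects the decomposition of the Albanese varieties into CM factors [Liu]; we will not use this.

Let $\gamma_k\Gamma$ be the lower central series, and let $\mathfrak g(\Gamma)=\bigoplus_k(\gamma_k\Gamma/\gamma_{k+1}\Gamma)\otimes\mathbb C$. Let $\mathfrak g_\Phi(\Gamma)$ be the quotient of this Lie algebra by the ideal generated by the classes in $H_1(X_\Gamma,\mathbb C)$ that annihilate $H_\Phi\cap H^1(X_\Gamma,\mathbb C)$. Put
$$L^k=\varinjlim_\Gamma\ \mathfrak g_\Phi(\Gamma)_k^{\,*}.$$

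Recall that the *Steinberg module* $\mathrm{St}(W)$ is the top reduced complex homology of the Tits building of subspaces of $W$. It is spanned by the apartments $[v_1,\dots,v_k]$ attached to bases of $W$. Let $\overline{\mathrm{St}}(W)$ be its quotient by the apartments whose basis splits into two non-empty, mutually orthogonal parts.

**Theorem 1.**

*(a) The map $\theta:A^k\to\Omega^k$ is injective for $2k\le n$. Its image is the degree $k$ part of the ring $R$ generated by $H_\Phi$.*

*(b) The ring $R$ is Koszul in degrees at most $n/2$: for $2k\le n$ and $i\ne k$, the group $\mathrm{Tor}^R_i(\mathbb C,\mathbb C)$ vanishes in degree $k$.*

*(c) If $n\geq4$ and $2k\le n+2$, there is a natural isomorphism*
$$L^k\simeq\bigoplus_{\dim W=k}\big(\overline{\mathrm{St}}(W)\otimes M_W\big)_{U_W}.$$

*(d) For every $n\ge2$ and $k\geq1$ there are a congruence subgroup $\Gamma$ and a prime $\mathfrak p$ of $F$, of norm $q$, such that the groups $\Gamma_r=\Gamma(\mathfrak p^{2r})$ satisfy*
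$$\operatorname{rank}\,\gamma_k\Gamma_r/\gamma_{k+1}\Gamma_r\ \ge\ q^{2mrk}\qquad(r\ge1).$$

For $k=2$, part (a) has a concrete form. A frame $f$ of a plane $W$ and a vector $\varphi\in M_W$ determine a tensor $\varphi_f\in H_\Phi\otimes H_\Phi$. Its wedge product does not depend on $f$; this is a differentiated Riemann theta relation. For $n\ge4$, *the differences $\varphi_f-\varphi_{f'}$ span the whole kernel of $H_\Phi\otimes H_\Phi\to\Omega^2$.*

In (d), the volume of $X_{\Gamma_r}$ is a constant times $q^{2r(m^2-1)}$. For surfaces the bound is therefore $\mathrm{vol}^{3k/8}$. The exponent $3/8$ is that of Marshall's upper bound for the first Betti number [Ma], and the rank in question is always at most $b_1^k$.

We do not determine the relations between different CM types, nor the exact kernel for $n=2,3$.

Parts (b) and (c) are analogues of results on the Torelli group by Hain [Ha] and by Kupers and Randal-Williams [KR]. We prove them by combining Sullivan's theory, the Siegel–Weil formula as used by Li [Li], and the Solomon–Tits theorem. The link between bar complexes and Tits buildings is familiar from scissors congruence [Du], from the homology of linear groups [MNP] and from multiple polylogarithms [CRR].

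## 2. The lower central quotients of the fundamental group

We use the following result from [Su, DGMS].

**Proposition 2.** *Let $X$ be a compact Kähler manifold. The complex graded Lie algebra of the lower central series of $\pi_1(X)$ is the free Lie algebra on $H_1(X,\mathbb C)$, modulo the ideal generated by the image of the map $H_2\to\wedge^2H_1$ dual to the cup product.*

Put $H_\Gamma=H_\Phi\cap H^1(X_\Gamma,\mathbb C)$. Let $B^k(\Gamma)\subset H_\Gamma^{\otimes k}$ be the space of tensors killed by the wedge product in each pair of adjacent positions. Put $B^k=\bigcup_\Gamma B^k(\Gamma)$.

**Corollary 3.** *The dual of $\mathfrak g_\Phi(\Gamma)_k$ is the quotient of $B^k(\Gamma)$ by the shuffle products of $B^a(\Gamma)$ and $B^{k-a}(\Gamma)$, for $0<a<k$. The same holds for $L^k$ and $B^k$.*

*Proof.* By Proposition 2, the enveloping algebra of $\mathfrak g_\Phi(\Gamma)$ is quadratic, with generators $H_\Gamma^*$. Its relations form the annihilator of $B^2(\Gamma)$, since a holomorphic $2$-form is zero if its class is. Its graded dual is therefore $\bigoplus_k B^k(\Gamma)$, with the shuffle product. The Lie algebra is the space of primitive elements, so its dual is the space of indecomposables. The last assertion follows by passing to the limit. $\square$

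## 3. Computation of the map $\wedge^kH_\Phi\to\Omega^k$

We first recall the theta forms; see [An, BMM] and, for the splittings, [HKS].

Let $\mathbb A$ be the adeles of $F$. Fix a non-trivial character $\psi$ of $\mathbb A/F$, and a unitary Hecke character $\chi$ of $E$ extending the quadratic character of $E/F$. For a skew-hermitian space $W$ of dimension $k$, the characters $\chi^k$ and $\chi^m$ determine a smooth Weil representation
$$\omega_W=\omega_{W,\infty}\otimes\omega_{W,f}$$
of $U(V)(\mathbb A)\times U(W)(\mathbb A)$. It has an invariant inner product, and a theta functional $\Theta$ invariant under rational points. The pair $(\omega_W,\Theta)$ is functorial for isometries of $W$, and takes orthogonal sums to tensor products.

Let $W$ be a $\Phi$-space and fix a base point of $\mathbb B_n$. We realize $\omega_{W,\infty}$ in the corresponding Fock model. The line of constants is stable under the compact group $U(W)(F\otimes\mathbb R)$. Let $S_W\subset\omega_W$ be the tensor product of this line with $\omega_{W,f}$.

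Let $e_1,\dots,e_n$ be an orthonormal basis of the positive part of $V_\tau$. For $w\in W_\tau=W\otimes_{F,\tau}\mathbb R$, let $z_i(w)$ be the creation operator attached to $e_i\otimes w$. We give $W_\tau$ the complex structure for which $z_i$ is linear, and put
$$M_W=S_W\otimes\wedge^kW_\tau .$$
As a $U_W$-module this is $\omega_{W,f}\otimes\delta$, for a unitary character $\delta$. Define
$$\theta(s\otimes w_1\wedge\dots\wedge w_k)(g)=\sum_{i_1,\dots,i_k}\Theta\big(g\cdot z_{i_1}(w_1)\cdots z_{i_k}(w_k)s\big)\,dx_{i_1}\wedge\dots\wedge dx_{i_k},$$
where $g\in G(F\otimes\mathbb R)$ and the $dx_i$ form the corresponding basis of the holomorphic cotangent space at the base point.

For one of the two signs of $\psi_\tau$, which we choose, this is a holomorphic $k$-form on $\mathbb B_n$, invariant under a congruence subgroup. The map $\theta$ is $U_W$-invariant because $\Theta$ is.

The isomorphisms $M_W\otimes M_{W'}\simeq M_{W\oplus W'}$ are associative, and commutative up to the sign $(-1)^{\dim W\dim W'}$. They make $A=\bigoplus A^k$ a graded commutative ring, and $\theta$ is a ring homomorphism. Since every $W$ has a frame, $A$ is generated by $A^1$. Thus $\theta(A)=R$.

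We need a local statement. It belongs to the circle of results on the irreducibility of big theta lifts (see Chen and Zou [CZ]), and we give a proof of the version used here. Homology of $p$-adic groups is taken in the category of smooth representations.

**Proposition 4.** *Suppose $m\ge 2k-1$. Let $v$ be a finite place of $F$, put $H=U(W)(F_v)$ and $\omega=\omega_{W,v}$, and let $\pi$ be an irreducible unitary representation of $H$. Then $H_i(H,\omega\otimes\pi)=0$ for $i>0$. Moreover*
$$\beta(x,y)=\int_H\langle hx,y\rangle\,dh$$
*converges absolutely and is a non-degenerate hermitian form on $(\omega\otimes\pi)_H$.*

*Proof.* A cuspidal representation of a general linear group is a unitary one twisted by $|\det|^s$ with $s$ real; we call $s$ its exponent. Let $\mathcal C$ be the category of finite length representations of $H$ whose cuspidal supports have only exponents with $|s|\le(k-1)/2$.

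The representation $\pi$ lies in $\mathcal C$. For $GL_k$ this follows from [Ta]. For tempered representations of unitary groups it follows from [Mo], as Jordan blocks have size at most $k$. In general, write $\pi$ as a Langlands quotient, and consider a factor which is a discrete series of $GL_a(E_v)$ twisted by $|\det|^s$. Since the coefficients of $\pi$ are bounded, Casselman's asymptotics give $s\le(k-a)/2$. The exponents of that factor are then at most $s+(a-1)/2\le(k-1)/2$ in absolute value.

On a maximal split torus with coordinates $a_i$, put $\|a\|=\prod_i\max(|a_i|,|a_i|^{-1})$. The coefficients of $\omega$ are $O(\|a\|^{-m/2})$. A coefficient of an object of $\mathcal C$, multiplied by the volume of the Cartan double coset of $a$, is $O(\|a\|^{k-1+\epsilon})$. As $m/2>k-1$, the integrals converge absolutely throughout $\mathcal C$.

*Suppose that $v$ splits.* Then $H=GL_k(F_v)$, and $\omega$ is the space of Schwartz functions on $m\times k$ matrices. Filter it by rank.

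The piece of rank $r<k$ is induced from a parabolic subgroup whose Levi factor $GL_{k-r}$ acts by a character of absolute value $|\det|^{s}$, with
$$|s|\ge(m-r)/2>(k-1)/2.$$
By Shapiro's lemma, the homology of this piece tensored with $\pi$ is computed on the Levi subgroup, using a Jacquet module of $\pi$. There a uniformizer in the centre of $GL_{k-r}$ acts with finitely many generalized eigenvalues, none equal to $1$. So this homology vanishes in all degrees.

On matrices of rank $k$, the group $H$ acts freely and properly. This piece has no higher homology. Its coinvariants are the locally constant sections of a bundle with fibre $\pi$ on the Grassmannian, and $\beta$ is their $L^2$ product. This settles the split case.

*Suppose that $v$ does not split.* Every irreducible object of $\mathcal C$ embeds in an induced representation
$$I=\mathrm{Ind}_P^H(\mu\otimes\sigma)\in\mathcal C.$$
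Here $P=DN$ stabilizes an isotropic subspace of some dimension $j\ge0$, its Levi factor is $D=GL_j(E_v)\times U(W_0)$, and $\sigma$ is irreducible cuspidal. Shapiro's lemma gives
$$H_i(H,\omega\otimes I)=H_i(D,\,r_P\omega\otimes\mu\otimes\sigma),$$
where $r_P$ is the normalized Jacquet functor.

Kudla's filtration of $r_P\omega$ ([Ku], [MVW, Ch. 3]) has pieces $J^a$ with $0\le a\le j$. For $a<j$, the piece $J^a$ is induced from a parabolic subgroup whose factor $GL_{j-a}(E_v)$ acts by a character of absolute value $|\det|^{(m-k+j-a)/2}$. As in the split case, it contributes no homology.

The remaining piece is
$$J^j=\mathrm{Ind}_Q^{U(V_v)}\big(C_c^\infty(GL_j(E_v))\otimes\omega_0\big).$$
Here $Q$ stabilizes an isotropic $j$-space $Y\subset V_v$, and $\omega_0$ is the Weil representation of $(Y^\perp/Y)\otimes W_0$. The modules $C_c^\infty(GL_j(E_v))$ and $\sigma$ are projective. Therefore $H_i(H,\omega\otimes I)=0$ for $i>0$, and
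$$(\omega\otimes I)_H=\mathrm{Ind}_Q^{U(V_v)}(\mu'\otimes T),\qquad T=(\omega_0\otimes\sigma)_{U(W_0)},\tag{3.1}$$
where $\mu'$ is $\mu$ transported to $GL(Y)$, up to a unitary twist.

We now use descending induction on $i\ge1$, which can start because $H$ has finite homological dimension. If $H_{i+1}(H,\omega\otimes-)$ vanishes on $\mathcal C$, then for irreducible $\rho\subset I$ the exact sequence
$$H_{i+1}(H,\omega\otimes I/\rho)\to H_i(H,\omega\otimes\rho)\to H_i(H,\omega\otimes I)$$
shows that $H_i$ vanishes on $\rho$, hence on $\mathcal C$. This proves the vanishing. It also shows that, for $\pi\subset I$, the space $(\omega\otimes\pi)_H$ injects into $(\omega\otimes I)_H$.

Let $I^*$ be the hermitian dual of $I$; it maps onto $\pi$. It remains to show that the integral gives a non-degenerate pairing between $(\omega\otimes I)_H$ and $(\omega\otimes I^*)_H$. By the Iwasawa decomposition, this pairing is obtained from the form
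$$b(\varphi,\varphi')=\int_N\langle u\varphi,\varphi'\rangle\,du$$
on $r_P\omega$, by integrating over $D$ against the coefficients of $\mu\otimes\sigma$. The estimate above justifies the unfolding.

We compute $b$ on $J^j$ in the mixed model. There $\omega$ consists of functions of $x\in V_v^j$ with values in the Weil representation of $V_v\otimes W_0$, and $J^j$ comes from the functions supported on linearly independent tuples.

The centre of $N$ acts by characters of the Gram matrix of $x$. By Fourier inversion, integrating over it restricts $x$ to the isotropic tuples. At such a tuple, the rest of $N$ acts through the isotropic subspace $\mathrm{span}(x)\otimes W_0$ of the Heisenberg group. Integrating over that subspace gives the inner product of $\omega_0$. Hence $b$ is the natural $L^2$ product on $J^j$.

Our pairing is therefore the standard pairing of (3.1) with the representation induced from $\mu'^*\otimes T$, where $T$ carries the form given by integration over $U(W_0)$. That form is positive definite by Schur orthogonality, because $\sigma$ has compactly supported coefficients. So the pairing is non-degenerate. $\square$

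**Corollary 5.** *If $W$ is a $\Phi$-space of dimension $k$ and $m\geq2k-1$, then $H_i(U_W,M_W)=0$ for $i>0$.*

*Proof.* Since $W$ is totally definite, $U_W$ is discrete and cocompact in $U_f=U(W)(\mathbb A_f)$. The smooth induced representation $\mathcal A=\mathrm{Ind}_{U_W}^{U_f}\delta$ is thus an orthogonal sum of irreducible unitary representations $\pi=\otimes_v\pi_v$. By Shapiro's lemma,
$$H_i(U_W,M_W)=\bigoplus_{\pi\subset\mathcal A}H_i(U_f,\omega_{W,f}\otimes\pi).\tag{3.2}$$
The group $U_f$ is an increasing union of products of finitely many local groups with a compact group. Proposition 4 and the Künneth formula give the result. $\square$

We will also use the Siegel–Weil formula in Weil's convergent range [We], in the doubled form of Rallis and Li [Li]. If $W$ is anisotropic of dimension $k$ and $m>2k$, then
$$\int_{[U(V)]}\Theta(g\varphi)\overline{\Theta(g\varphi')}\,dg=c\sum_{\gamma\in U_W}\langle\gamma\varphi,\varphi'\rangle\qquad(\varphi,\varphi'\in\omega_W),\tag{3.3}$$
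with $c>0$, and the series converges absolutely. Brackets denote the adelic quotient. The series is the Siegel Eisenstein series of $W\oplus(-W)$: as $W$ is anisotropic, the maximal isotropic subspaces of that space are the graphs of the elements of $U_W$.

**Theorem 6.** *If $2k\le n$, then $\theta:A^k\to\Omega^k$ is injective.*

*Proof.* Let $W,W'$ be $\Phi$-spaces of dimension $k$, and take $\varphi\in M_W$ and $\varphi'\in M_{W'}$. By strong approximation, the Petersson product of $\theta(\varphi)$ and $\theta(\varphi')$ is an integral over $[G]$. By Fourier inversion along the determinant, it is a sum of integrals over $[U(V)]$ against $\eta\circ\det$, where $\eta$ runs through the characters of $[U(1)]$. Each term comes from a functional on $\omega_{W\oplus(-W')}$ that transforms under $U(V)(\mathbb A)$ by $\eta^{-1}\circ\det$. The splitting character for $U(V)$ is here the trivial one.

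Suppose $\eta\ne1$. Then $\eta_v\neq1$ at some split place $v$, where the representation consists of functions on $m\times2k$ matrices. As $2k<m$, the determinant maps the stabilizer in $GL_m(F_v)$ of any matrix onto $F_v^\times$. On that stabilizer, $\eta_v\circ\det$ is thus not a positive-valued character. So no orbit carries an equivariant distribution, and the term vanishes by [BZ, §6].

Suppose $\eta=1$ and $W\not\simeq W'$. The two spaces have the same signatures, so they differ at a finite non-split place $v$. There $W\oplus(-W')$ lies in the non-split even Witt tower. The conservation relation [SZ] says that the first occurrence dimensions of an irreducible representation of $U(V_v)$ in the two even towers add up to $2m+2$. The trivial representation occurs in dimension $0$ in the split tower, so it does not occur in dimension $2k$ in the other. This term also vanishes.

Hence distinct summands of $A^k$ have orthogonal images. By (3.3), the Petersson product on the summand $(M_W)_{U_W}$ is a positive multiple of
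$$\mathcal B(\varphi,\varphi')=\sum_{\gamma\in U_W}\langle\gamma\varphi,\varphi'\rangle .\tag{3.4}$$
We must show that $\mathcal B$ is non-degenerate on these coinvariants.

Since (3.4) converges absolutely and $U_W$ is cocompact, the coefficients of $\omega_{W,f}$ are integrable on $U_f$. By unfolding, the isomorphism (3.2) for $i=0$ identifies $\mathcal B$, up to a positive constant, with the orthogonal sum over $\pi$ of the forms
$$\beta_\pi(x,y)=\int_{U_f}\langle hx,y\rangle\,dh.$$

A non-zero class in the summand of $\pi$ is represented by a vector $x_S\otimes x^S$. Here $S$ is a finite set of places, as large as we like, and $x^S$ is the product of the unramified unit vectors outside $S$. The class of $x_S$ in the coinvariants at $S$ is non-zero. By Proposition 4, it pairs non-trivially with some $y_S$. By integrability, the integral of $\langle hx^S,x^S\rangle$ over the places outside $S$ tends to $1$ as $S$ grows. For $S$ large we therefore have $\beta_\pi(x_S\otimes x^S,y_S\otimes x^S)\ne0$. $\square$

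This proves Theorem 1(a).

## 4. Steinberg modules and ball quotients

Let $W$ be a $\Phi$-space of dimension $k$. Let $C_j(W)$ be the vector space with basis the ordered orthogonal decompositions $(W_1,\dots,W_j)$ of $W$ into non-zero subspaces. Put
$$\partial(W_1,\dots,W_j)=\sum_{i=1}^{j-1}(-1)^{i-1}(W_1,\dots,W_i\oplus W_{i+1},\dots,W_j).$$

Every subspace of $W$ is non-degenerate, so these decompositions correspond bijectively to flags. Thus $C_\bullet(W)$ is the augmented chain complex of the Tits building, up to a shift. The Solomon–Tits theorem [So] gives an exact sequence
$$0\to\mathrm{St}(W)\to C_k(W)\to\dots\to C_1(W)\to0.\tag{4.1}$$
The apartment $[v_1,\dots,v_k]$ is the alternating sum of the $k!$ frames obtained by applying the Gram–Schmidt process to the orderings of the basis.

The $U_W$-orbit of a decomposition is determined by the isometry classes of the $W_i$, and its stabilizer is $\prod_i U_{W_i}$. Therefore
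$$\bigoplus_{\dim W=k}\big(C_j(W)\otimes M_W\big)_{U_W}=\bigoplus_{\substack{k_1+\dots+k_j=k\\ k_i>0}}A^{k_1}\otimes\dots\otimes A^{k_j}.\tag{4.2}$$
Under this identification, $\partial$ is the differential of the reduced bar complex of $A$.

**Theorem 7.** *If $2k\le n+2$, the degree $k$ part of the bar complex of $A$ has homology only for $j=k$. This homology is $\bigoplus_W(\mathrm{St}(W)\otimes M_W)_{U_W}$.*

*Proof.* The module $C_j(W)\otimes M_W$ is a sum of modules induced from the representations $\bigotimes_i M_{W_i}$ of the groups $\prod_i U_{W_i}$. By Corollary 5, Shapiro's lemma and the Künneth formula, it has no higher $U_W$-homology.

Tensor (4.1) with $M_W$ and split it into short exact sequences. Starting from the right, the long exact sequences show that none of the kernels has higher homology. So the sequence stays exact after taking coinvariants, and we conclude by (4.2). $\square$

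*Proof of Theorem 1(b) and (c).* By Theorem 6, the rings $A$ and $R$ agree in degrees at most $n/2$. Hence (b) follows from Theorem 7.

Suppose $n\ge4$. Then $A^1=H_\Phi$ and $A^2$ injects into $\Omega^2$. So $B^k$ is the kernel of the bar differential on $(A^1)^{\otimes k}$. For $2k\le n+2$, Theorem 7 gives
$$B^k=\bigoplus_{\dim W=k}\big(\mathrm{St}(W)\otimes M_W\big)_{U_W}.$$

Suppose that $v_1,\dots,v_a$ are orthogonal to $v_{a+1},\dots,v_k$. The frames of $[v_1,\dots,v_k]$ are then the shuffles of the frames of $[v_1,\dots,v_a]$ with those of $[v_{a+1},\dots,v_k]$. The sign of each shuffle cancels against the commutation sign of the modules $M$. Thus
$$[v_1,\dots,v_k]\otimes(\varphi\otimes\varphi')$$
is the shuffle product of $[v_1,\dots,v_a]\otimes\varphi$ and $[v_{a+1},\dots,v_k]\otimes\varphi'$. Since apartments span Steinberg modules, these elements span all shuffle products. Corollary 3 gives (c). $\square$

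*Proof of Theorem 1(d).* Here $n\ge2$ and $k$ is arbitrary. For a $\Phi$-space $\ell$ of dimension one, write $A_\ell=(M_\ell)_{U_\ell}$. By Theorem 6 we have $H_\Phi=\bigoplus_\ell A_\ell$.

*Choice of an apartment.* Fix a purely imaginary $\xi\in E$ with $-i\sigma(\xi)>0$ for all $\sigma\in\Phi$. The principal minors $\Delta_S$, for $\emptyset\ne S\subset\{1,\dots,k\}$, are distinct geometrically irreducible polynomials on the $F$-space of hermitian $k\times k$ matrices.

For each $S$, choose a different large prime $\mathfrak p_S$, inert in $E$ and prime to $\xi$. By Lang–Weil, the hypersurface $\Delta_S=0$ has a smooth point modulo $\mathfrak p_S$ lying on none of the others. Lifting these points and using weak approximation, we find a totally positive hermitian matrix with the following property: at each $\mathfrak p_S$, the minor $\Delta_S$ has valuation $1$ and the other minors are units. Its product with $\xi$ is the Gram matrix of a basis $v_1,\dots,v_k$ of a $\Phi$-space $W$.

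For $i\notin S$, consider the orthogonal complement of $\mathrm{span}(v_s:s\in S)$ in $\mathrm{span}(v_s:s\in S\cup\{i\})$. This line has discriminant $\xi\Delta_{S\cup\{i\}}/\Delta_S$, where $\Delta_\emptyset=1$. The parities of its valuations at the chosen primes determine $(S,i)$, so these lines are pairwise non-isometric.

Let $(\ell_1,\dots,\ell_k)$ be the frame given by the ordering $v_1,\dots,v_k$. Every other frame of the apartment contains a line isometric to none of the $\ell_i$.

For $\varphi\in M_W$, let $b(\varphi)\in H_\Phi^{\otimes k}$ be the image of $[v_1,\dots,v_k]\otimes\varphi$ under (4.2). It lies in $B^k$, because the apartment is a cycle and $\theta$ is a ring homomorphism. Take $x_i\in A_{\ell_i}^*$, extended by zero on the other summands of $H_\Phi$. Only one frame and one word contribute to the pairing with the iterated bracket, so
$$\big\langle b(\varphi),[x_1,[x_2,\dots,x_k]\dots]\big\rangle=\langle\bar\varphi,\,x_1\otimes\dots\otimes x_k\rangle,\tag{4.3}$$
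where $\bar\varphi$ is the class of $\varphi$ in $A_{\ell_1}\otimes\dots\otimes A_{\ell_k}$. Shuffle products vanish on Lie elements. Hence $b(\varphi)$ is not a sum of shuffle products unless $\bar\varphi=0$.

*Control of the level.* Choose an odd inert prime $\mathfrak p$ at which all the data are unramified and all the $\Delta_S$ are units. Let $\Lambda$ be the tensor product of a self-dual lattice of $V_{\mathfrak p}$ with the lattice spanned by the $v_i$. Let $\omega(r)\subset\omega_{W,\mathfrak p}$ be the subspace fixed by the subgroup $\mathfrak p^r\Lambda$ of the Heisenberg group. Then
$$\dim\omega(r)=[\Lambda:\mathfrak p^r\Lambda]=q^{2mrk}.$$

The lattice $\Lambda$ splits along each of the $k!$ frames. For each frame, $\omega(r)$ is therefore the tensor product of the analogous spaces for its lines. On each of these factors, an element of $G(F_{\mathfrak p})$ congruent to $1$ modulo $\mathfrak p^{2r}$ acts trivially. Indeed it commutes with the Heisenberg operators coming from $\mathfrak p^{-r}$ times the lattice, which act irreducibly on that factor, and it fixes the unramified vector.

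For each $i$, choose a unit vector $\varphi_i^{\mathfrak p}$ in the factor of $M_{\ell_i}$ away from $\mathfrak p$ such that
$$\sum_{1\ne\gamma\in U_{\ell_i}}|\langle\gamma\varphi_i^{\mathfrak p},\varphi_i^{\mathfrak p}\rangle|<1 .$$
This is possible for the following reason. The series converges by (3.4), since $U(\ell_i)(F_{\mathfrak p})$ fixes the unramified vector. At one split place $v$, take the normalized characteristic function of a small ball around a non-zero vector. This forces $\gamma$ to be close to $1$ at $v$, so the sum tends to $0$ as the ball shrinks.

With this choice, $\mathcal B$ is positive definite on $\omega_{\ell_i,\mathfrak p}\otimes\varphi_i^{\mathfrak p}$, so that space injects into $A_{\ell_i}$. Put $\varphi^{\mathfrak p}=\bigotimes_i\varphi_i^{\mathfrak p}$. Then $\varphi\mapsto\bar\varphi$ is injective on $\omega(r)\otimes\varphi^{\mathfrak p}$.

In each of the $k!$ frames, $\varphi^{\mathfrak p}$ is a finite sum of pure tensors. Choose a small compact open subgroup of $G(\mathbb A_f^{\mathfrak p})$ that fixes all their factors. Together with the stabilizer of the lattice at $\mathfrak p$, it defines a torsion-free congruence subgroup $\Gamma$, independent of $r$.

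Now $b$ maps $\omega(r)\otimes\varphi^{\mathfrak p}$ into $B^k(\Gamma_r)$. By (4.3), this map is injective modulo shuffle products. Corollary 3 gives $\dim\mathfrak g_\Phi(\Gamma_r)_k\ge q^{2mrk}$, and $\mathfrak g_\Phi(\Gamma_r)$ is a quotient of $\mathfrak g(\Gamma_r)$. $\square$

**Remark 8.** The reduced scissors congruence group of spherical polytopes is the group of coinvariants of $O(k)$ in the Steinberg module of $\mathbb R^k$, twisted by the determinant [Du]. The space $B^k$ is its hermitian analogue, with coefficients in the Weil representation. In this comparison the shuffle product corresponds to the join of polytopes, and the dual of the commutator in the fundamental group corresponds to the Dehn invariant.
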